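\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\Tr}{\mathcal T}
\newcommand{\List}{\mathcal L}

\title[Minimal functions: an elementary proof]{Minimal Functions on the Random Graph:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 08A40; secondary 03C10; 05C55; 05C80}
\keywords{random graph, minimal function, local clone, nowhere dense set, Ramsey theory}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification of the minimal functions on the random graph due to Bodirsky and Pinsker. In place of structural Ramsey theory, it uses the pigeonhole principle for somewhere dense sets of vertices. The proof also corrects the count: two of the 14 functions on the original list are not minimal. The other 12 are minimal, none of them generates another, and every non-trivial function generates one of them.
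\end{abstract}
\maketitle

\section{Introduction}

\subsection{The random graph}
Let $G=(V;E)$ be the countable \emph{random graph}. We need three classical facts about it, for which we refer to~\cite{Cameron}. It has the \emph{extension property}: the adjacencies between a new vertex and finitely many given ones can be prescribed at will. It is \emph{universal}: every countable graph embeds into it. Finally, it is \emph{homogeneous}: every finite partial isomorphism of $G$ is the restriction of an automorphism.

\subsection{Minimal functions}
An operation on $V$ \emph{generates} everything that can be obtained from it and from $\Aut(G)$ by composition and pointwise limits. The \emph{minimal} functions are, roughly, the non-trivial operations which generate as little as possible. They correspond to the atoms in the lattice of closed clones containing $\Aut(G)$. Building on the work of Thomas~\cite{Thomas91,Thomas96} on unary functions, Bodirsky and Pinsker~\cite{BP} proved that every minimal function is equivalent to exactly one of 14 explicit operations, five unary and nine binary.

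We prove this theorem from the three facts above, together with the stronger statement that every non-trivial function generates an operation on the list. It is also asserted in~\cite{BP} that all 14 operations are minimal. This is incorrect for two of them, and the lattice has exactly 12 atoms. To our knowledge, this has not been noted before. The results of~\cite{BP} on non-minimal groups and monoids are not treated here.

\subsection{Ramsey theory}
The proof in~\cite{BP} rests on the theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR} and of Abramson and Harrington~\cite{AH} that finite ordered relational structures form a Ramsey class. It is applied to graphs with partitions, with constants, and with orders, in order to make functions \emph{canonical}. This step later became a general canonisation theorem~\cite{BPT}, which has a short proof by topological dynamics~\cite{BPcan}. That theorem still takes the Ramsey property as its input, and it leaves the resulting canonical functions to be analyzed.

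We use neither these results nor Ramsey's theorem. Call a set of vertices \emph{large} if it is somewhere dense in the topology generated by neighborhoods and non-neighborhoods (for this topology, see~\cite{CT}). Any coloring of pairs becomes regular between two large sets once we shrink them, and finite graphs can then be embedded greedily. This technique is not new: it goes back to the proof of the induced Ramsey theorem by Erd\H{o}s, Hajnal, and P\'osa~\cite{EHP}; see also~\cite{EH}. It suits the present problem because the vertices in a given position relative to finitely many constants form a large set, so that constants need no separate theory. The idea of producing unary functions by modifying a graph at one vertex or one pair at a time is taken from~\cite{BP}.

\subsection{Binary functions}
As in~\cite{BP}, we deal with higher arities by first producing a binary injection. We also borrow the reduction to separating two pairs of points, which is credited there to joint work of Bodirsky, Jonsson, and von Oertzen. The separation itself is achieved in~\cite{BP} by passing to a binary essential function and distinguishing six cases. Later versions of this step appear in~\cite[Lemma~20]{BMPP} and, under weaker hypotheses, in~\cite[Corollary~26]{MP}; they too go through binary essential functions, on which see also~\cite{MarP}. Our argument works directly in any arity: it constructs three candidates, one of which must succeed.

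The last part of~\cite{BP} lists the canonical behaviors of binary injections on the random ordered graph and eliminates them in turn. We avoid this by working on one finite set at a time and choosing new linear orders before each composition. Pairs on which the two orders disagree then play no role, and up to symmetry only two cases remain.

\subsection{Structure of this paper}
The results are stated in Section~\ref{sect:results}. Section~\ref{sect:ramsey} develops large sets, and Section~\ref{sect:unary} applies them to unary functions. Binary injections are produced in Section~\ref{sect:injections}. After a lemma on products in Section~\ref{sect:product}, we find the binary minimal functions and finish the proof in Section~\ref{sect:binary}.

\section{Results}\label{sect:results}

\subsection{The minimal functions result}
The following notions are those of~\cite{BP}.

\begin{defn}
Let $f\colon V^k\to V$ and $g\colon V^l\to V$, where $k,l\geq 1$.
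\begin{itemize}
\item $f$ \emph{generates} $g$ iff on each finite subset of $V^l$, the function $g$ agrees with some composition of $f$, automorphisms of $G$, and projections.
\item $f$ and $g$ are \emph{equivalent} iff each generates the other.
\item $f$ is \emph{trivial} iff it is equivalent to the identity, that is, iff $f(x_1,\dots,x_k)=e(x_i)$ for some $i$ and some self-embedding $e$ of $G$.
\item $f$ is \emph{minimal} iff it is non-trivial and every non-trivial function it generates is equivalent to $f$ and of arity at least $k$.
\end{itemize}
\end{defn}

Generation is transitive, and the functions generated by $f$ are closed under composition.

\begin{defn}
The \emph{type} $[x,y]$ of two vertices is $0$ if $x=y$, it is $E$ if they are adjacent, and it is $N$ otherwise. Set $T:=\{0,E,N\}$. For a map $f$ into $V$, we abbreviate $[f(p),f(q)]$ by $f[p,q]$. An operation $f\colon V^k\to V$ has \emph{behavior} $b\colon T^k\to T$ iff
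\[
f[p,q]=b([p_1,q_1],\dots,[p_k,q_k])\quad\text{for all }p,q\in V^k.
\]
\end{defn}

Fix a vertex $v_0$. The unary operations on the list are:
\begin{enumerate}
\item a constant operation;
\item $e_N$, an injection whose image is an independent set;
\item $e_E$, an injection whose image is a clique;
\item $-$, a permutation which exchanges edges and non-edges;
\item $\sw$, a permutation which exchanges edges and non-edges at $v_0$ and preserves the types of all pairs not containing $v_0$.
\end{enumerate}
The binary operations are injections with the following behaviors $\circ$. Here $0\circ 0=0$, the letters $s,t$ range over $\{E,N\}$, and the maximum refers to $N<E$.
\begin{center}
\begin{tabular}{rlccc}
 & Description in~\cite{BP} & $s\circ t$ & $s\circ 0$ & $0\circ t$\\ \hline
(6) & type $p_1$, balanced in both arguments & $s$ & $s$ & $t$\\
(7) & type $\max$, balanced in both arguments & $\max(s,t)$ & $s$ & $t$\\
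(8) & type $\max$, $E$-dominated in both arguments & $\max(s,t)$ & $E$ & $E$\\
(9) & type $p_1$, $E$-dominated in both arguments & $s$ & $E$ & $E$\\
(10) & type $p_1$, balanced in the first and & $s$ & $s$ & $E$\\
 & $E$-dominated in the second argument & & &
\end{tabular}
\end{center}
Each row defines a graph on $V^2$, and any embedding of this graph into $G$ is such an injection. By homogeneity, functions with the same behavior are equivalent. The \emph{dual} of a binary operation $f$ is $-f(-x,-y)$; its behavior arises by exchanging the roles of $E$ and $N$. Thus (6) is equivalent to its dual. We denote the other duals by ($7^*$)--($10^*$).

\begin{thm}[Theorems~3 and~5 of~\cite{BP}]\label{thm:BP}
Every minimal function on $G$ is equivalent to exactly one of the 14 operations \textup{(1)--(10)}, \textup{($7^*$)--($10^*$)}. If it is unary, then this operation is among \textup{(1)--(5)}.
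\end{thm}

We obtain this as a consequence of the following sharper statement.

\begin{thm}\label{thm:main}
Let $\List$ consist of the 12 operations above other than \textup{(9)} and \textup{($9^*$)}.
\begin{enumerate}
\item[(a)] Every non-trivial function on $G$ generates a member of $\List$.
\item[(b)] All members of $\List$ are minimal, and none of them generates another.
\item[(c)] Neither \textup{(9)} nor \textup{($9^*$)} is equivalent to a minimal function.
\end{enumerate}
\end{thm}

\subsection{Conventions}
Two standard observations will be used throughout.

\emph{Interpolation.} By homogeneity, $f$ generates $g$ as soon as for every finite subset $S$ of the domain of $g$, it generates some $h$ with $h[p,q]=g[p,q]$ for all $p,q\in S$.

\emph{Compactness.} Let $D_1\subseteq D_2\subseteq\cdots$ be finite sets with union $D$, and let $c_n\colon D_n\to K$, where $K$ is finite. By a diagonal argument, there is a \emph{limit} $c\colon D\to K$ which on each finite subset of $D$ agrees with infinitely many $c_n$.

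We fix finite sets $V_1\subseteq V_2\subseteq\cdots$ with union $V$.

\section{Ramsey-theoretic preliminaries}\label{sect:ramsey}

\begin{defn}
A \emph{cone} is a set of the form $\{v\in V\mid [x,v]=\sigma(x)\text{ for all }x\in X\}$, where $X\subseteq V$ is a finite set of \emph{parameters} and $\sigma\colon X\to\{E,N\}$. A set $A\subseteq V$ is \emph{small} iff every cone contains a cone disjoint from $A$, and \emph{large} otherwise.
\end{defn}

Cones are non-empty by the extension property. Hence they are large; in particular, so is $V$.

\begin{lem}\label{lem:small}
Finite sets, subsets of small sets, and finite unions of small sets are small. If $B$ is large, then for all but finitely many $a\in V$, both sets $\{b\in B\mid [a,b]=t\}$ with $t\in\{E,N\}$ are large.
\end{lem}
\begin{proof}
A cone can be made to avoid a given vertex by adding that vertex to the parameters, if it is not already one of them. It can be made to avoid finitely many small sets by shrinking it once for each. This proves the first sentence. If $B$ is large, then there is a cone $C$ all of whose subcones meet $B$. If $a$ is not a parameter of $C$, then $\{b\in C\mid [a,b]=t\}$ is a cone, and all of its subcones meet $\{b\in B\mid [a,b]=t\}$.
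\end{proof}

In particular, every finite partition of a large set has a large class. For the rest of this section, fix a coloring $c\colon V^2\to K$ with $K$ finite. By a \emph{large pair} we mean a pair $(A,B)$ of large sets, not necessarily disjoint. Its \emph{subpairs} are the large pairs $(A',B')$ with $A'\subseteq A$ and $B'\subseteq B$.

\begin{defn}
Let $\varphi\colon\{E,N\}\to K$. A vertex $a$ is \emph{$\varphi$-good} for $B\subseteq V$ iff the set
\[
\{b\in B\mid [a,b]=t\text{ and }c(a,b)=\varphi(t)\}
\]
is large for both $t\in\{E,N\}$. A large pair $(A,B)$
\begin{itemize}
\item \emph{has pattern $\varphi$} iff for every large $B'\subseteq B$, the vertices of $A$ which are not $\varphi$-good for $B'$ form a small set;
\item is \emph{$\varphi$-free} iff no vertex of $A$ is $\varphi$-good for $B$.
\end{itemize}
\end{defn}

Both properties pass to subpairs, and a large pair fails to have pattern $\varphi$ precisely when it has a $\varphi$-free subpair.

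\begin{lem}[The pattern lemma]\label{lem:pattern}
\hfill
\begin{enumerate}
\item[(i)] Every large pair has a subpair with a pattern.
\item[(ii)] Every large set $B$ has large subsets $B_1,B_2,\dots$ such that the pairs $(B_i,B_j)$ with $i<j$ have a common pattern.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Otherwise we can shrink the pair once for each of the finitely many $\varphi$, and reach a large pair $(A,B)$ which is $\varphi$-free for all $\varphi$. But by Lemma~\ref{lem:small}, the set $A$ is infinite, and all but finitely many vertices are $\varphi$-good for $B$ for some $\varphi$.

(ii) Set $C_0:=B$, and let $(B_i,C_i)$ be a subpair of $(C_{i-1},C_{i-1})$ with a pattern $\varphi_i$. For $i<j$ we have $B_j\subseteq C_i$, so $(B_i,B_j)$ has pattern $\varphi_i$. Pass to a subsequence on which $\varphi_i$ is constant.
\end{proof}

\begin{lem}[The embedding lemma]\label{lem:embed}
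Let $A_1,\dots,A_n$ be large sets such that $(A_i,A_j)$ has pattern $\varphi_{ij}$ for $i<j$, and let $x_1,\dots,x_n$ be distinct vertices. Then there is $\alpha\in\Aut(G)$ such that $\alpha x_i\in A_i$ for all $i$, and $c(\alpha x_i,\alpha x_j)=\varphi_{ij}([x_i,x_j])$ for all $i<j$.
\end{lem}
\begin{proof}
Since $A_1$ is not a finite union of small sets, some $a_1\in A_1$ is $\varphi_{1j}$-good for $A_j$ for all $j>1$. Replace each such $A_j$ by its large subset
\[
\{b\in A_j\mid [a_1,b]=[x_1,x_j]\text{ and }c(a_1,b)=\varphi_{1j}([x_1,x_j])\},
\]
and choose $a_2,\dots,a_n$ in the same way. By homogeneity, $x_i\mapsto a_i$ extends to an automorphism.
\end{proof}

Taken together, the two lemmas show in particular that a large set contains a copy of every finite graph.

\section{Unary functions}\label{sect:unary}

\begin{prop}\label{prop:unary}
Every non-trivial $e\colon V\to V$ generates one of the operations \textup{(1)--(5)}.
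\end{prop}
\begin{proof}
Suppose that $e$ generates none of them; we prove that it is an embedding. We use the coloring $c(x,y):=e[x,y]$. All fibers of $e$ are small: a large fiber would contain a copy of every finite graph, and $e$ would generate a constant. So if a vertex is $\varphi$-good for some set, then $\varphi$ does not take the value $0$. Hence we only have to consider the four maps $\varphi\colon\{E,N\}\to\{E,N\}$, namely the identity, the transposition, and the two constants.

Say that $e$ \emph{acts by $\varphi$ at a vertex} iff for all finite $S\subseteq V$ and all $w\in S$, there is $\alpha\in\Aut(G)$ such that for distinct $x,y\in S\setminus\{w\}$,
\[
e[\alpha w,\alpha x]=\varphi([w,x])\quad\text{and}\quad e[\alpha x,\alpha y]=[x,y].
\]
This can only happen for $\varphi=\id$. Indeed, if $\varphi$ is the transposition, then $e$ generates $\sw$. If $\varphi$ is constant with value $t$, then by acting at each vertex of a finite set in turn we give all its pairs of distinct vertices the type $t$, so $e$ generates $e_t$.

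\smallskip
\textbf{Step 1.} \emph{Every large pair has pattern $\id$.}
Suppose that $(A,B)$ has pattern $\varphi$. Let $B_1,B_2,\ldots\subseteq B$ be as in Lemma~\ref{lem:pattern}(ii), with common pattern $\psi$. By Lemma~\ref{lem:embed}, every finite graph has a copy on which $e$ changes the types of distinct vertices according to $\psi$. As $e$ generates none of $-$, $e_E$, $e_N$, we have $\psi=\id$. Now Lemma~\ref{lem:embed}, applied to $A,B_1,\dots,B_{n-1}$, shows that $e$ acts by $\varphi$ at a vertex. Hence $\varphi=\id$. By Lemma~\ref{lem:pattern}(i), every large pair therefore has a subpair with pattern $\id$. So no large pair is $\id$-free, which proves the claim.

Lemma~\ref{lem:embed} now yields the following.
\begin{itemize}
\item[$(\dagger)$] For all distinct vertices $x_1,\dots,x_n$ and all large sets $A_1,\dots,A_n$, there are $a_i\in A_i$ such that $e[a_i,a_j]=[a_i,a_j]=[x_i,x_j]$ for all $i,j$.
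\end{itemize}

\textbf{Step 2.} \emph{For each $v\in V$, the set $D_v:=\{x\in V\mid e[v,x]\neq[v,x]\}$ is small.}
Otherwise, by Lemma~\ref{lem:small}, there is $\varphi\neq\id$ such that
\[
A_t:=\{x\in V\mid [v,x]=t\text{ and }e[v,x]=\varphi(t)\}
\]
is large for both $t\in\{E,N\}$. Given a finite set $S$ and $w\in S$, send $w$ to $v$, and use $(\dagger)$ to send each other $x\in S$ into $A_{[w,x]}$. This partial isomorphism shows that $e$ acts by $\varphi$ at a vertex, a contradiction.

\smallskip
\textbf{Step 3.} \emph{The function $e$ is an embedding.}
Suppose that $e[u,v]\neq[u,v]$; then $u\neq v$. By Step~2, the four sets
\[
A_{s,t}:=\{x\in V\mid [u,x]=s\text{ and }[v,x]=t\}\setminus(D_u\cup D_v),\qquad s,t\in\{E,N\},
\]
are large. Any element of $A_{E,N}$ shows that $e(u)\neq e(v)$. So, by symmetry between $E$ and $N$, we may assume that $[u,v]=E$ and $e[u,v]=N$. Given a finite set $S$ and adjacent $w,w'\in S$, send $(w,w')$ to $(u,v)$, and use $(\dagger)$ to send each other $x\in S$ into $A_{[w,x],[w',x]}$. On the resulting copy of $S$, the function $e$ deletes the chosen edge and preserves all other types. We can thus delete the edges of any finite graph one by one. So $e$ generates $e_N$, a contradiction.
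\end{proof}

\section{Producing binary injections}\label{sect:injections}

In this section, $f\colon V^k\to V$ is a non-trivial function such that every unary function it generates is an embedding. We write $\C$ for the set of functions generated by $f$.

Every $g\in\C$ \emph{preserves $E$ and $N$}: if $[p_j,q_j]=t\in\{E,N\}$ for all $j$, then $g[p,q]=t$. To see this, pick automorphisms $\alpha_j$ sending $(p_1,q_1)$ to $(p_j,q_j)$, and use that $x\mapsto g(\alpha_1x,\alpha_2x,\dots)$ is an embedding. It follows that $g$ \emph{preserves $\neq$}: if $p_j\neq q_j$ for all $j$, then there is a tuple $r$ with $[r_j,p_j]=E$ and $[r_j,q_j]=N$ for all $j$, and so $g(p)\neq g(q)$. Finally, $f$ depends on at least two variables, as otherwise it would be trivial. We may assume that the first variable is one of them.

\begin{lem}\label{lem:two}
Let $p_1,p_2,p_3,p_4\in V^2$ be such that $p_1\neq p_2$ and $p_3\neq p_4$. Then some binary $h\in\C$ satisfies $h(p_1)\neq h(p_2)$ and $h(p_3)\neq h(p_4)$.
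\end{lem}
\begin{proof}
Write $p_i=(a_i,b_i)$, and assume that neither projection will do. After exchanging the two pairs if necessary, we have
\[
a_1\neq a_2,\qquad b_1=b_2,\qquad a_3=a_4,\qquad b_3\neq b_4.
\]
By renaming within the pairs we also arrange that $a_2\neq a_3$ and $b_4\neq b_1$. Call $u=(u_1,\dots,u_4)\in (V^k)^4$ a \emph{candidate} iff there are $\alpha_1,\dots,\alpha_k\in\Aut(G)$ such that
\[
u_i=(\alpha_1a_i,\alpha_2b_i,\dots,\alpha_kb_i)\quad\text{for }1\leq i\leq 4.
\]
It is enough to find a candidate with $f(u_1)\neq f(u_2)$ and $f(u_3)\neq f(u_4)$, for then we can set $h(x,y):=f(\alpha_1x,\alpha_2y,\dots,\alpha_ky)$.

There are $x,x'\in V$ and $y\in V^{k-1}$ with $f(x,y)\neq f(x',y)$. Pick $x''$ of type $[a_1,a_2]$ to both $x$ and $x'$. Then $f(x'',y)$ differs from one of the two values, so by homogeneity there is a candidate $u$ with $f(u_1)\neq f(u_2)$. Likewise, there are $x\in V$ and $y,y'\in V^{k-1}$ with $f(x,y)\neq f(x,y')$. Picking $y''$ of type $[b_3,b_4]$ to both $y$ and $y'$ in each coordinate, we obtain a candidate $v$ with $f(v_3)\neq f(v_4)$.

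Since $b_4\neq b_1$, we can change the automorphisms $\alpha_2,\dots,\alpha_k$ of $u$, without moving $u_1$ and $u_2$, so that $u_4$ differs from $v_1$ in each of the coordinates $2,\dots,k$. Since $a_2\neq a_3$, we can change the automorphism $\alpha_1$ of $v$, without moving $v_3$ and $v_4$, so that $v_2$ differs from $u_3$ in the first coordinate. We are done unless now
\[
f(u_3)=f(u_4)\quad\text{and}\quad f(v_1)=f(v_2).
\]

We choose a third candidate $w$, from vertices not occurring in $u$ or $v$, such that in every coordinate
\[
[w_1,u_3]=[w_3,v_1]=E\quad\text{and}\quad[w_2,u_4]=[w_4,v_2]=N.
\]
The extension property allows this, provided that in no coordinate the same pair of vertices is required to be both an edge and a non-edge. Each of the four possible conflicts is excluded by an inequality:
\begin{center}
\begin{tabular}{cc|cc}
edge & non-edge & coordinate $1$ & coordinates $2,\dots,k$\\ \hline
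$(w_1,u_3)$ & $(w_2,u_4)$ & $w_1\neq w_2$ & $u_3\neq u_4$\\
$(w_3,v_1)$ & $(w_4,v_2)$ & $v_1\neq v_2$ & $w_3\neq w_4$\\
$(w_1,u_3)$ & $(w_4,v_2)$ & $u_3\neq v_2$ & $w_1\neq w_4$\\
$(w_3,v_1)$ & $(w_2,u_4)$ & $w_3\neq w_2$ & $v_1\neq u_4$
\end{tabular}
\end{center}
As $f$ preserves $E$ and $N$, the vertex $f(u_3)=f(u_4)$ is adjacent to $f(w_1)$ but not to $f(w_2)$. Similarly, $f(v_1)=f(v_2)$ is adjacent to $f(w_3)$ but not to $f(w_4)$. So $w$ is as required.
\end{proof}

\begin{prop}\label{prop:injection}
The set $\C$ contains a binary injection.
\end{prop}
\begin{proof}
Let $P$ be a finite set of two-element subsets of $V^2$. We show by induction that some binary function in $\C$ is injective on each member of $P$. If $|P|\leq 1$, take a projection. Otherwise, pick distinct $Q,Q'\in P$, and let $g$ and $g'$ work for $P\setminus\{Q'\}$ and $P\setminus\{Q\}$, respectively. The map $(g,g')\colon V^2\to V^2$ is injective on $Q$ and on $Q'$. By Lemma~\ref{lem:two}, the same is true of $h(g,g')$ for some $h\in\C$. This function is also injective on the other members of $P$, because $h$ preserves $\neq$.

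Hence for each $n$ some $g_n\in\C$ is injective on $V_n^2$. A limit of the maps $(p,q)\mapsto g_n[p,q]$ is symmetric and takes the value $0$ exactly on the diagonal, so it defines a graph on $V^2$. Any embedding of this graph into $G$ belongs to $\C$, by interpolation.
\end{proof}

\section{The product lemma}\label{sect:product}

Both parts of the next lemma are known special cases of the Ramsey theorems used in~\cite{BP}. We derive the first from Section~\ref{sect:ramsey}, and the second by the usual product argument. The linear orders in the statement are arbitrary.

\begin{lem}[The product lemma]\label{lem:product}
Let $K$ be a finite set.
\begin{enumerate}
\item[(i)] For every $c\colon V^2\to K$ there is $\varphi\colon T\to K$ such that for every finite linearly ordered $X\subseteq V$, some $\alpha\in\Aut(G)$ satisfies
\[
c(\alpha x,\alpha x')=\varphi([x,x'])\quad\text{for all }x\leq x'\text{ in }X.
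\]
\item[(ii)] For every $c\colon V^2\times V^2\to K$ there is $*\colon T^2\to K$ such that for all finite linearly ordered $X,Y\subseteq V$, some $\alpha,\beta\in\Aut(G)$ satisfy
\[
c\big((\alpha x,\beta y),(\alpha x',\beta y')\big)=[x,x']*[y,y']\quad\text{for all }x\leq x'\text{ in }X\text{ and }y\leq y'\text{ in }Y.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take a large set $B$ on which $v\mapsto c(v,v)$ is constant, and call this constant $\varphi(0)$. Apply Lemma~\ref{lem:pattern}(ii) to $B$, and then Lemma~\ref{lem:embed} to the increasing enumeration of $X$.

(ii) For each $n$, color $(y,y')\in V^2$ by the function $(x,x')\mapsto c((x,y),(x',y'))$ on $V_n^2$. For this coloring, (i) provides a map $\varphi_n\colon T\to K^{V_n^2}$, which we regard as a map $d_n\colon V_n^2\to K^T$. Let $d\colon V^2\to K^T$ be a limit of the $d_n$. Let $\varphi\colon T\to K^T$ be provided by (i) for $d$, and set $s*t:=\varphi(s)(t)$.

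Given $X$ and $Y$, first choose $\alpha$ by (i) for $d$ and $X$. Next, choose $n$ such that $d_n$ is defined and agrees with $d$ on $(\alpha X)^2$. Finally, choose $\beta$ by (i) for the $n$-th coloring and $Y$. Then for $x\leq x'$ and $y\leq y'$,
\[
c\big((\alpha x,\beta y),(\alpha x',\beta y')\big)=d_n(\alpha x,\alpha x')([y,y'])=\varphi([x,x'])([y,y'])=[x,x']*[y,y'].\qedhere
\]
\end{proof}

\section{Minimal binary functions}\label{sect:binary}

\begin{prop}\label{prop:binary}
Every binary injection $g$ which preserves $E$ and $N$ generates one of the seven binary members of $\List$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:product}(ii) to $c(p,q):=g[p,q]$. The resulting operation $*$ on $T$ satisfies $E*E=E$ and $N*N=N$, and $s*t=0$ holds only for $s=t=0$.

Fix $n$ and set $S:=V_n^2$. The \emph{trace} of a binary function $h$ is the map $(p,q)\mapsto h[p,q]$ on $S\times S$. Let $\Tr$ be the set of traces of the binary functions generated by $g$, and let $\I\subseteq\Tr$ consist of the traces of those which are injective on $S$. We apply $*$ to traces pointwise, and claim that
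\begin{equation}\tag{$\ddagger$}
\sigma\in\Tr\text{ and }\tau\in\I\quad\Longrightarrow\quad\sigma*\tau\in\I.
\end{equation}
Let $\sigma$ and $\tau$ be the traces of $h$ and $h'$. Order $X:=h(S)$ arbitrarily. Since $h'$ is injective on $S$, we can order $Y:=h'(S)$ so that $h(p)<h(q)$ implies $h'(p)<h'(q)$. Any two points of $S$ can then be named $p,q$ in such a way that $h(p)\leq h(q)$ and $h'(p)\leq h'(q)$. So with $\alpha,\beta$ as in the lemma, $g(\alpha h,\beta h')$ has trace $\sigma*\tau$. It is injective on $S$, which proves $(\ddagger)$.

On $\{E,N\}$, the operation $*$ is a projection, the maximum, or the minimum. By exchanging the arguments of both $g$ and $*$, or the roles of $E$ and $N$, we reduce to the following two cases.

\smallskip
\textbf{Case 1.} \emph{$s*t=s$ for all $s,t\in\{E,N\}$.}
Let $\xi,\eta\in\Tr$ be the traces of the first and the second projection. Apply the lemma to $X=Y=V_n$, with any order, and let $\tau\in\I$ be the trace of $g(\alpha x,\beta y)$. Then $\tau=0*\eta$ wherever $\xi=0$. By $(\ddagger)$ we have $\xi*\tau\in\I$, and
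\[
\xi*\tau=\begin{cases}\xi&\text{where }\xi\neq 0,\\ 0*(0*\eta)&\text{where }\xi=0.\end{cases}
\]
The map $t\mapsto 0*(0*t)$ is the square of a self-map of $\{E,N\}$, so on $\{E,N\}$ it is the identity, constantly $E$, or constantly $N$. Accordingly, $\xi*\tau$ is the trace of (6), (10), or ($10^*$). Which of these occurs does not depend on $n$, so $g$ generates that operation.

\smallskip
\textbf{Case 2.} \emph{$s*t=\max(s,t)$ for all $s,t\in\{E,N\}$.}
View the members of $\I$ as graphs on $S$, so that $*$ acts on them as the union of edge sets. Pick $\mu\in\I$ with as many edges as possible. If $\sigma\in\Tr$ and $\sigma(p,q)=E$, then $(p,q)$ is an edge of $\sigma*\mu\in\I$. Hence it is an edge of $\mu$, since otherwise $(\sigma*\mu)*\mu\in\I$ would have more edges than $\mu$. So $\mu(p,q)=E$ if and only if some binary function generated by $g$ sends $(p,q)$ to an edge.

This condition holds if $p,q$ are adjacent in some coordinate, as a projection shows. It fails if they have type $N$ in both coordinates, since $g$ preserves $N$. The remaining pairs of distinct points have type $N$ in one coordinate and type $0$ in the other. Any two such pairs in $V^2$ can be mapped to one another by applying automorphisms to the coordinates and possibly exchanging the coordinates. So the condition holds for all of them or for none. Accordingly, $\mu$ is the trace of (8) for all $n$, or the trace of (7) for all $n$, and $g$ generates that operation.
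\end{proof}

It remains to see that the list cannot be shortened any further.

\begin{prop}\label{prop:independent}
No member of $\List$ generates another. Moreover, \textup{(10)} does not generate \textup{(9)}.
\end{prop}
\begin{proof}
A unary function generates only functions which depend on at most one variable. A function preserving $E$ and $N$ generates no unary functions other than embeddings. So we only need to compare operations of equal arity.

If $f$ has behavior $b$, then any composition of $f$, automorphisms, and projections has the corresponding term function of $b$ as its behavior. There are only finitely many term functions of each arity on $T$. Hence every function generated by $f$ has one of them as its behavior.

The operations (1)--(4) have four distinct behaviors $b\neq\id$, each with $b^2\in\{b,\id\}$, while $\sw$ has no behavior. So none of (1)--(4) generates another unary member of $\List$. The function $\sw$ is injective and preserves the parity of the number of edges on any three distinct vertices. Every unary function it generates inherits this property, and (1)--(4) do not have it.

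Now let $\circ$ be the behavior of a binary member of $\List$. By induction, a product under $\circ$, bracketed in any way, is $0$ if all factors are $0$, and otherwise equals
\begin{itemize}
\item for (6), the first non-zero factor;
\item for (7), the largest factor with respect to $0<N<E$;
\item for (8), the common value of the factors if they all agree, and $E$ if they do not;
\item for (10), the first factor if it is non-zero, and $E$ if it is zero.
\end{itemize}
The dual statements hold for the duals. So the binary term functions of $\circ$ are just $s$, $t$, $s\circ t$, and $t\circ s$. The last of these either equals $s\circ t$ or restricts to the second projection on $\{E,N\}$. Thus the only one of the nine behaviors from Section~\ref{sect:results} among them is $\circ$ itself.
\end{proof}

We can now assemble the results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $f$ be non-trivial. If $f$ generates a non-trivial unary function, apply Proposition~\ref{prop:unary}. Otherwise, by Section~\ref{sect:injections}, it generates a binary injection which preserves $E$ and $N$, and Proposition~\ref{prop:binary} applies.

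(b) The second assertion is contained in Proposition~\ref{prop:independent}. Let $f\in\List$ generate a non-trivial function $g$. By (a), $g$ generates a member of $\List$, which is then generated by $f$ and so equals $f$. Hence $g$ is equivalent to $f$. If $f$ is binary, then $g$ cannot be unary. So $f$ is minimal.

(c) Let $f$ be the operation (9), with behavior $\circ$. Then $f(x,f(x,y))$ has behavior $s\circ(s\circ t)$. If $s\neq 0$, then $s\circ t\neq 0$, and the value is $s$. If $s=0$ and $t\neq 0$, then the value is $0\circ E=E$. This is the behavior of (10). So (9) generates the non-trivial function (10), which by Proposition~\ref{prop:independent} does not generate (9). The argument for ($9^*$) is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BP}]
By Theorem~\ref{thm:main}(a), a minimal function generates a member of $\List$, and is therefore equivalent to it. By (b) and (c), it is equivalent to no other of the 14 operations. If it is unary, then it generates no binary injection, so that member is among (1)--(5).
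\end{proof}

The term $f(x,f(x,y))$ used for (c) also locates the error in the count of~\cite{BP}. The proof of the last proposition of that paper uses the claim that all binary essential functions generated by an $E$-dominated injection of type projection are again $E$-dominated, together with its dual. For $f$ as in (9), the function $f(x,f(x,y))$ is instead balanced in its first argument.

\end{document}
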